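\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\<{\langle}\def\>{\rangle}
\def\H{\mathcal{H}}
\newcommand{\head}[1]{\vspace{4mm}\noindent\textbf{#1}}
\newcommand{\step}[1]{\vspace{2mm}\noindent\textsc{#1}}

\title{The multivariate reciprocal inverse Gaussian integral\\
from the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Letac and Weso\l owski have evaluated the integral
$$MRIG_n=\int e^{-\frac12(a^*M_xa+b^*M_x^{-1}b)}(\det M_x)^{-1/2}dx,$$
where the symmetric matrix $M_x$ has diagonal $(2x_1,\ldots,2x_n)$ and fixed
non-positive entries elsewhere, and where $x$ runs over the set on which $M_x$
is positive definite. We give a short proof of their theorem, for all $a_i>0$
and $b_i\geq0$. Up to a factor free of $x$, the integrand is the density at $b$
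of the normal law $N(M_xa,M_x)$. The heat equation provides an antiderivative
in all the variables $x_1,\ldots,x_n$, which is zero on the boundary of the
domain and has an obvious limit at infinity. No Schur complement, change of
variables or inverse Gaussian integral is needed. The argument also gives the
distribution function of the $MRIG_n$ laws.
\end{abstract}

\section{Introduction: the $MRIG_n$ integral and its known proofs}

Throughout this note $W=(w_{ij})$ is a symmetric $n\times n$ matrix with zero
diagonal and non-negative entries. To $x\in\R^n$ we attach the matrix
$M_x=2\,\mathrm{diag}(x_1,\ldots,x_n)-W$, and $C_W$ is the open set on which
$M_x$ is positive definite. It lies in the orthant $P=(0,\infty)^n$. Vectors
are columns and $^*$ is transposition. The main theorem of Letac and
Weso\l owski \cite[Theorem 2.2]{LW} evaluates
$$MRIG_n=\int_{C_W}e^{-\frac12(a^*M_xa+b^*M_x^{-1}b)}\frac{dx}{\sqrt{\det M_x}}$$
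for $a\in P$ and $b\in[0,\infty)^n$, and the value is the same for every $W$.
The normalized integrand is the density of the multivariate reciprocal inverse
Gaussian law, which is also the law of the random potential of the vertex
reinforced jump process (see \cite{SZ19,SZ20} and, for a recent use,
\cite{S26}). For $n=1$ the theorem amounts to the classical formula
\begin{equation}\label{ONE}
\int_0^\infty e^{-\frac12(a^2t^2+b^2t^{-2})}dt=\sqrt{\frac\pi2}\,\frac{e^{-ab}}{a}.
\end{equation}

The case $b=0$ is due to Sabot, Tarr\`es and Zeng \cite{STZ}, who use a
triangular factorization of $M_x$ and apply \eqref{ONE} $n$ times. After a
change of variables, this case is the normalization of a measure which had been
obtained by supersymmetry in \cite{DSZ} and through a reinforced process in
\cite{ST15}. Sabot and Zeng \cite[Lemmas 4 and 5]{SZ19} reach general $b$ from
it by taking marginals. The simplest earlier proof known to us is that of
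\cite{LW}, an induction on $n$. It factorizes and inverts $M_x$ by blocks,
takes a Schur complement as a new variable, shows by a lemma of Stieltjes that
\eqref{ONE} is applicable, and finds an integral of order $n-1$ with a new
parameter $b$. An induction on the dimension is also used for the non-reversible
extension in \cite{ST24}.

We keep $n$ and $W$ fixed and use the fundamental theorem of calculus instead.
Let $X_x\sim N(M_xa,M_x)$, and let $h$ be a function vanishing outside $P$.
Differentiating $\E h(X_x)$ in $x_i$ amounts to applying
$\partial_i^2+2a_i\partial_i$ to $h$. On the boundary of $C_W$ the vector $X_x$
cannot be in $P$, so there are no boundary terms. At infinity $X_x$ drifts away
in the direction $a$, whatever $W$ is. These three facts give the theorem.

Taken one by one, the ingredients are old. Differentiating a Gaussian
expectation with respect to the covariance is the method of Plackett \cite{PL}
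and Price \cite{PR}. For $n=1$ our argument is the usual computation of the
Green function of a Brownian motion with drift. Replacing a null vector by its
absolute value is a standard step of Perron--Frobenius theory. A variant of it
appears in \cite[Section 7]{LW}, to prove continuity of the density, and
\cite[Section 6]{LW} reads the integrand as a normal density in $b$, to draw
consequences of the theorem. To our knowledge these ideas have not been used
to prove the theorem itself.

Section 2 contains the whole proof, which relies on no result of the papers
above. Section 3 is a by-product: it gives the distribution function of the
$MRIG_n$ laws.

\section{The $MRIG_n$ integral}

\subsection{The integral and its Gaussian form}

\noindent\textbf{Theorem 2.1} (Letac and Weso\l owski).
If $a_1,\ldots,a_n>0$ and $b_1,\ldots,b_n\geq0$, then
\begin{equation}\label{MAIN}
\int_{C_W}e^{-\frac12(a^*M_xa+b^*M_x^{-1}b)}\frac{dx}{\sqrt{\det M_x}}
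=\left(\frac\pi2\right)^{n/2}\frac{e^{-\<a,b\>}}{a_1\cdots a_n}.
\end{equation}

\vspace{2mm}
Let $\overline C_W$ be the closed set on which $M_x$ is positive semidefinite.
Fix $Z\sim N(0,I_n)$, and for $x\in\overline C_W$ put
$$X_x=M_xa+M_x^{1/2}Z\ \sim\ N(M_xa,M_x).$$
When $x\in C_W$, the density of $X_x$ at a point $b\in\R^n$ is
\begin{equation}\label{DENS}
g_x(b)=\frac{e^{\<a,b\>}}{(2\pi)^{n/2}}\,
\frac{e^{-\frac12(a^*M_xa+b^*M_x^{-1}b)}}{\sqrt{\det M_x}}.
\end{equation}
Thus \eqref{MAIN} says that $J(b)=\kappa$, where
$$J(b)=\int_{C_W}g_x(b)\,dx,\qquad \kappa=\prod_{i=1}^n\frac1{2a_i}.$$

\subsection{A heat equation without boundary terms}

Let $\H$ be the space of smooth functions on $\R^n$ which vanish outside $P$
and whose derivatives of each order $\geq0$ are bounded. The operators
$L_i=\partial_i^2+2a_i\partial_i$ map $\H$ into itself. For $h\in\H$ define
$$Th(x)=\E h(X_x)\ \text{ if }x\in\overline C_W,\qquad Th(x)=0\ \text{ otherwise.}$$

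\noindent\textbf{Lemma 2.2.} For $h\in\H$, the function $Th$ is continuous, it
vanishes outside $C_W$, and $\partial_iTh=TL_ih$ on all of $\R^n$.

\head{Proof.} Let $x\in\overline C_W\setminus C_W$. Choose $v\neq0$ with
$M_xv=0$ and put $u=(|v_1|,\ldots,|v_n|)^*$. Since $w_{ij}\geq0$,
$$0\leq u^*M_xu\leq v^*M_xv=0.$$
Hence $M_x^{1/2}u=0$ and $\<u,X_x\>=0$. This forces $X_x\notin P$, and so
$Th(x)=0$. Thus $Th$ is zero on the closed set $\R^n\setminus C_W$. It is
continuous on $\overline C_W$ by dominated convergence, and therefore on $\R^n$.

Next let $x\in\overline C_W$, let $t>0$ and let $e_i$ be the $i$th basis vector.
Since $M_{x+te_i}=M_x+2te_ie_i^*$, the vector $X_{x+te_i}$ has the law of
$X_x+Ye_i$, where $Y\sim N(2a_it,2t)$ is independent of $X_x$. Taylor's formula
for $h$ gives, as $t\downarrow0$,
$$Th(x+te_i)=Th(x)+t\,TL_ih(x)+O(t^{3/2}).$$
So $TL_ih$ is the right derivative of $Th$ in $x_i$ on $\overline C_W$. The same
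holds off $\overline C_W$, where both functions are locally zero. Both are
continuous, so this right derivative is a true derivative. $\square$

\subsection{Proof of Theorem 2.1}

Write $L=L_1\cdots L_n$. For $h\in\H$, the function $Th$ is zero as soon as one
coordinate is zero, because $C_W\subset P$. Applying Lemma 2.2 once in each
variable, we get
\begin{equation}\label{FTC}
Th(x)=\int_0^{x_1}\!\!\cdots\int_0^{x_n}TLh(y)\,dy,\qquad x\in P.
\end{equation}

\step{First step: the choice of $h$.} Let $f\geq0$ be smooth with compact
support in $P$, and put
$$k(s)=1_P(s)\prod_{i=1}^n\frac{1-e^{-2a_is_i}}{2a_i},\qquad
h(\xi)=\int_Pf(\xi-s)k(s)\,ds.$$
Then $h\in\H$, and $h(\xi)\to\kappa\int f$ when all the $\xi_i$ tend to
$+\infty$. Moreover $Lh=f$, since in each variable integration by parts gives,
for $\varphi$ smooth with compact support,
$$\int_0^\infty(\varphi''+2a_i\varphi')(\xi_i-s)\,\frac{1-e^{-2a_is}}{2a_i}\,ds
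=\int_0^\infty(\varphi'+2a_i\varphi)(\xi_i-s)\,e^{-2a_is}ds=\varphi(\xi_i).$$

\step{Second step: the limit at infinity.} Take $x=(r,\ldots,r)$ in \eqref{FTC}
and let $r\to\infty$. Since $M_x/r\to2I_n$, we have $X_x/r\to2a\in P$, so the
left side tends to $\kappa\int f$. The right side increases to
$\int_{C_W}\E f(X_y)\,dy$, which is $\int fJ$ by Tonelli's theorem. Hence
$\int fJ=\kappa\int f$ for every such $f$, and $J=\kappa$ almost everywhere
on $P$.

\step{Third step: all values of $b$.} Let $b\to0$ through points where
$J(b)=\kappa$. Fatou's lemma gives $J(0)\leq\kappa$. By \eqref{DENS} we have
$g_x(b)\leq e^{\<a,b\>}g_x(0)$, so $J$ is continuous on $\R^n$ by dominated
convergence. Therefore $J=\kappa$ on the whole of $[0,\infty)^n$. $\square$

\head{Comments.}
\begin{itemize}
\item The proof explains why \eqref{MAIN} is free of $W$. The integral is the
limit at infinity of an antiderivative, and there $W$ is negligible compared
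with the diagonal of $M_x$.

\item The hypotheses $w_{ij}\geq0$ and $b_i\geq0$ serve a single purpose: they
keep $X_x$ out of $P$ when $M_x$ is singular, so that test functions living
on $P$ produce no boundary term. The graph of $W$ need not be connected.

\item Nothing is computed about $M_x^{-1}$ or $\det M_x$, and \eqref{ONE} comes
out as the case $n=1$. The price is the use of test functions, which makes the
third step necessary. The inductive proof can be freed from Stieltjes' lemma by
conditioning on one coordinate, as in \cite[Lemma 5]{SZ19}, but it still rests
on the Schur complement identities and on \eqref{ONE}.
\end{itemize}

\section{The distribution function of the $MRIG_n$ laws}

The $MRIG_n$ law with parameters $(a,b,W)$ has density
$x\mapsto\kappa^{-1}g_x(b)1_{C_W}(x)$. Let $F$ be its distribution function.
If $x\notin C_W$, no point $y\leq x$ (coordinatewise) is in $C_W$, so $F(x)=0$.
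On $C_W$ we obtain $F$ by keeping $x$ finite in \eqref{FTC}.

\head{Proposition 3.1.} Let $E_1,\ldots,E_n$ be exponential variables with
means $1/(2a_1),\ldots,1/(2a_n)$, independent of each other and of $Z$, and
let $E=(E_1,\ldots,E_n)^*$. For $x\in C_W$ and $b\in[0,\infty)^n$,
\begin{equation}\label{CDF}
F(x)=\kappa^{-1}\,\E k(X_x-b)=\Pr(X_x\geq b+E).
\end{equation}

\head{Proof.} With $f$ and $h$ as in the first step above, \eqref{FTC} reads
$$\int f(b)\,\E k(X_x-b)\,db
=\int f(b)\left(\int_{C_W\cap\{y\leq x\}}g_y(b)\,dy\right)db.$$
The two functions of $b$ integrated against $f$ are continuous: the first
because $k$ is bounded and continuous, the second by the domination of the third
step. So they agree on $[0,\infty)^n$. Finally, $k/\kappa$ is the distribution
function of $E$. $\square$

\head{Comments.}
\begin{itemize}
\item For $S\subset\{1,\ldots,n\}$ let $a_S$ be the vector $a$ with its
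coordinates outside $S$ set to zero. Expanding the product in $k$ and absorbing
each exponential into the density \eqref{DENS} expresses $F$ through normal
orthant probabilities:
$$F(x)=\sum_S(-1)^{|S|}e^{2\<a_S,\,b+Wa_{S^c}\>}
\Pr\left(M_x(a_{S^c}-a_S)+M_x^{1/2}Z\geq b\right).$$

\item For $n=1$, with $t=\sqrt{2x}$ and $\Phi$ the standard normal distribution
function, this is
$$F(x)=\Phi(at-b/t)-e^{2ab}\,\Phi(-at-b/t),$$
the reciprocal form of the known formula for the inverse Gaussian law
(Shuster \cite{SH}). We are not aware of an earlier statement of \eqref{CDF}
for $n\geq2$ and $W\neq0$.
\end{itemize}

\end{document}
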